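\documentclass[a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}[conjecture]{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\sm}{\setminus}

\title{Complementary degrees and perfect matchings\\ in $r$-partite $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $r$-partite $r$-graph with sides of size $n$, where $n$ is large in terms of $r$. Split the sides into two groups, and let $\alpha$ and $\beta$ be the normalized minimum degrees of the tuples belonging to the two groups. We show that if $\alpha+\beta>1-\frac1n$ then $H$ has a perfect matching, unless $\alpha,\beta\le\frac12$ and $H$ is contained in one of two explicit constructions. The bound is best possible. This proves a conjecture of Aharoni, Georgakopoulos and Spr\"ussel for large $n$. We disprove the stronger form of their conjecture, and we prove in full the conjecture of Aharoni and Howard on rainbow matchings in partite hypergraphs.
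\end{abstract}

\section{Introduction}

An $n\times n$ bipartite graph has a perfect matching as soon as the minimum degrees of its two sides add up to more than $n-1$. In this paper we show that the same is true of large $r$-partite $r$-graphs, apart from two obstructions that come from parity.

An $r$-\emph{partite $r$-graph} $H$ has a vertex set $V$ divided into \emph{sides} $V_1,\ldots,V_r$, and an edge set $E(H)\subseteq V_1\times\cdots\times V_r$. It is $n$-\emph{balanced} if all sides have size $n$. A set $f$ of vertices is \emph{legal} if no two of its elements lie in the same side, and its \emph{degree} $d(f)$ counts the edges that contain it. A \emph{non-edge} is a legal $r$-tuple outside $E(H)$. Fix a non-empty proper subset $I$ of $[r]=\{1,\ldots,r\}$, and put
$$X=\prod_{i\in I}V_i,\qquad Y=\prod_{i\notin I}V_i,\qquad
\alpha=\min_{x\in X}\frac{d(x)}{|Y|},\qquad \beta=\min_{y\in Y}\frac{d(y)}{|X|}.$$

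Answering a question of K\"uhn and Osthus \cite{KO}, Aharoni, Georgakopoulos and Spr\"ussel proved the following:

\begin{theorem}[\cite{AGS}]\label{ags}
An $n$-balanced $r$-partite $r$-graph has a perfect matching if all legal $(r-1)$-tuples avoiding $V_1$ have degree greater than $\frac n2$, and all those avoiding $V_r$ have degree at least $\frac n2$.
\end{theorem}

For $I=\{2,\ldots,r\}$ this hypothesis implies $\alpha>\frac12$ and $\beta\ge\frac12$. They conjectured \cite[Conjecture 1]{AGS} that these two inequalities alone suffice, for any $I$. The closest result is due to Pikhurko \cite{Pik}: for large $n$ there is a perfect matching whenever $\alpha+\beta\ge1+C\sqrt{(\log n)/n}$, where $C=C(r)$. Exact results are known under conditions on $(r-1)$-tuples. For large $n$, Lu, Wang and Yu \cite{LWY} determined the hypergraphs without a perfect matching in which all legal $(r-1)$-tuples have degree at least $\lfloor n/2\rfloor$, and unequal bounds on such degrees are treated in \cite{HZZ,BM}.

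The following three hypergraphs have no perfect matching.

\begin{example}\label{space}
Choose $k$ vertices in a side indexed by $I$ and $n-k+1$ vertices in a side not indexed by $I$, where $1\le k\le n$. Take all legal $r$-tuples containing at most one chosen vertex. A matching covers at most $n$ of the $n+1$ chosen vertices. Here $\alpha=\frac{k-1}n$ and $\beta=\frac{n-k}n$, so $\alpha+\beta=1-\frac1n$.
\end{example}

\begin{example}[\cite{KO}]\label{parity}
For $A\subseteq V$ let $H_A$ consist of the legal $r$-tuples $f$ with $|f\cap A|$ even. The example is $H_A$ with $|A|$ odd.
\end{example}

\begin{example}\label{mixed}
Let $P$ and $Q$ be subsets of two different sides with $|P|=|Q|+1$, and let $D$ be a legal set of positive even size avoiding these two sides. Put $A=P\cup Q\cup D$, and add to $H_A$ all legal $r$-tuples that contain $D$, meet $Q$ and miss $P$. As $|A|$ is odd, a perfect matching has to use an added edge. Its other edges then avoid $D$, so each meets both or neither of $P$ and $Q$. This gives $|Q|=|P|+1$, a contradiction.
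\end{example}

Our main result says that above the bound given by Example~\ref{space} there are no further obstructions.

\begin{theorem}\label{main}
For every $r\ge3$ there is an $n_0$ with the following property. Let $H$ be an $n$-balanced $r$-partite $r$-graph with $n\ge n_0$ and $\alpha+\beta>1-\frac1n$. If $H$ has no perfect matching, then $\alpha,\beta\le\frac12$ and $H$ is contained in a hypergraph from Example~\ref{parity} or Example~\ref{mixed}.
\end{theorem}

\begin{corollary}\label{cor}
If $n\ge n_0$, $\alpha+\beta>1-\frac1n$ and $\max(\alpha,\beta)>\frac12$, then $H$ has a perfect matching. In particular, $\alpha+\beta>1$ suffices.
\end{corollary}

Thus the conjecture of \cite{AGS} holds for large $n$, even with $\beta\ge\frac12-\frac1n$ in place of $\beta\ge\frac12$, and the error term in Pikhurko's theorem can be dropped. The conjecture remains open for $n<n_0$. In Section~\ref{problems} we show that a stronger version of it, also proposed in \cite{AGS}, is false.

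Pikhurko's theorem gives the asymptotic threshold for the degrees of legal $\ell$-tuples when $\ell\ge r/2$. We can now give its exact value. For the non-partite analogue see \cite{TZ}, and for vertex degrees see \cite{HLWY}.

\begin{corollary}
Let $\frac r2\le\ell\le r-2$ and $n\ge n_0$. If every legal $\ell$-tuple has degree at least $\lfloor n^{r-\ell}/2\rfloor+1$ then $H$ has a perfect matching, and this bound cannot be lowered.
\end{corollary}

Indeed, for $|I|=\ell$ averaging gives $\alpha,\beta>\frac12$. On the other hand, the degree of a legal $\ell$-tuple in $H_A$ is $\frac12\big(n^{r-\ell}\pm\prod(n-2|A\cap V_i|)\big)$, where the product runs over the sides it avoids. We can choose $A$ of odd size with all factors equal to $\pm1$ if $n$ is odd, and with all but one of the $r$ factors equal to $0$ if $n$ is even.

When $\alpha$ is very small, the proof of Theorem~\ref{main} uses rainbow matchings. A \emph{rainbow matching} for $F_1,\ldots,F_k$ is a choice of pairwise disjoint edges $f_i\in F_i$. The next theorem needs no assumption that $n$ is large.

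\begin{theorem}\label{rainbow}
Let $k\le n$, let $F_1,\ldots,F_k$ be sets of edges of the complete $n$-balanced $t$-partite $t$-graph, and put $p_i=|F_i|/n^t$. If
\begin{equation}\label{cond}
\sum_{i=1}^k\frac{1-p_i}{1+(n-k)p_i}<1,
\end{equation}
then there is a rainbow matching. In particular, there is one if $|F_i|>(k-1)n^{t-1}$ for all $i$.
\end{theorem}

The last assertion was conjectured by Aharoni and Howard \cite{AH}, who proved it for $t\le3$. It was proved for $n\ge3(t-1)(k-1)$ by Lu and Yu \cite{LY}, which would be enough for our application, and for $k\ge470$ by Kiselev and Kupavskii \cite{KK}.

\section{Proof of Theorem~\ref{rainbow}}

We identify the edges with the points of $[n]^t$, so that two points are disjoint if they differ in every coordinate. The average of a function $u$ is denoted by $\E u$.

\begin{lemma}\label{harmonic}
Let $u_1,\ldots,u_k:[n]^t\to(0,1]$ satisfy $\sum_i1/\E u_i\le n$. Then there are pairwise disjoint $f_1,\ldots,f_k\in[n]^t$ with $\sum_i1/u_i(f_i)\le\sum_i1/\E u_i$.
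\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $u_{ij}$ be the average of $u_i$ over the points with first coordinate $j$, and put $w_{ij}=u_{ij}/(n\E u_i)$. The rows of the $k\times n$ matrix $(w_{ij})$ have sum $1$. Since $u_{ij}\le1$, its columns have sum at most $\sum_i1/(n\E u_i)\le1$. It can therefore be completed to a doubly stochastic matrix, and Birkhoff's theorem yields a random injection $\sigma:[k]\to[n]$ in which $\sigma(i)=j$ with probability $w_{ij}$. The expectation of $\sum_i1/u_{i\sigma(i)}$ is
$$\sum_{i,j}\frac{w_{ij}}{u_{ij}}=\sum_i\frac1{\E u_i}.$$
Fix a $\sigma$ for which the sum is at most its expectation. Give $f_i$ the first coordinate $\sigma(i)$, and apply the induction hypothesis to the functions $u_i(\sigma(i),\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rainbow}]
If $p_i>\frac{k-1}n$ then the $i$th term of \eqref{cond} is less than $\frac1k$, so it is enough to prove the first assertion. If $k=n$, take a uniformly random ordered perfect matching $f_1,\ldots,f_n$. By \eqref{cond}, the expected number of $i$ with $f_i\notin F_i$ is less than $1$, and we are done.

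So let $c=n-k\ge1$. Let $u_i$ be $1$ on $F_i$ and $\frac1{1+c}$ elsewhere. By \eqref{cond},
$$\sum_i\frac1{\E u_i}=\sum_i\frac{1+c}{1+cp_i}=k+c\sum_i\frac{1-p_i}{1+cp_i}<n.$$
Lemma~\ref{harmonic} gives disjoint $f_1,\ldots,f_k$ with $\sum_i1/u_i(f_i)<n$. If $f_i\notin F_i$ for some $i$, this sum would be at least $(1+c)+(k-1)=n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

As in \cite{KO,Pik}, we pass to a bipartite graph by means of random perfect matchings. We use the inequality of Chatterjee \cite[Proposition 1.1]{Cha}: if $a_{ij}\in[0,1]$, $\pi$ is a uniformly random permutation of $[n]$ and $Z=\sum_ia_{i\pi(i)}$, then $|Z-\E Z|\ge\lambda$ has probability at most $2\exp(-\lambda^2/(4\E Z+2\lambda))$.

\begin{lemma}\label{conc}
Let $t$ be fixed and $n$ large. Let $\varphi:[n]^t\to[0,1]$, and let $M$ be a uniformly random perfect matching of $[n]^t$. With probability at least $1-\exp(-n^{1/5})$,
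$$\Big|\sum_{x\in M}\varphi(x)-n\E\varphi\Big|\le n^{-1/100}\big(n\E\varphi+n^{1/4}\big).$$
\end{lemma}

\begin{proof}
Put $L=n\E\varphi+n^{1/4}$. Build $M$ by attaching one side at a time through a random bijection, and let $Z_0=n\E\varphi,Z_1,\ldots,Z_{t-1}$ be the successive conditional expectations of the sum. Given the earlier bijections, $Z_i$ has the form required by Chatterjee's inequality, with mean $Z_{i-1}$. So as long as $Z_{i-1}\le2L$, the probability that $|Z_i-Z_{i-1}|\ge n^{-1/100}L/t$ is at most $2\exp(-n^{0.23}/(10t^2))$. Sum over $i$.
\end{proof}

We also need a weak form of a theorem of Daykin and H\"aggkvist \cite{DH}.

\begin{lemma}\label{dense}
There is an $\eta=\eta(r)>0$ such that, for $m\ge1/\eta$, an $m$-balanced $r$-partite $r$-graph has a perfect matching if each vertex lies in at most $\eta m^{r-1}$ non-edges.
\end{lemma}

\begin{proof}
Suppose that a maximum matching $K$ leaves a legal $r$-tuple $e_0$ uncovered. The uncovered vertices span no edge, so $|K|\ge m/2$ if $\eta$ is small. Given distinct $e_1,\ldots,e_{r-1}\in K$, let $f_i$ take its vertex in $V_h$ from $e_{h-i}$, with indices modulo $r$. The tuples $f_1,\ldots,f_r$ are disjoint, so one of them is a non-edge. Each $f_i$ meets $e_0$ and determines the sequence $e_1,\ldots,e_{r-1}$. Hence $(m/2-r)^{r-1}\le r\eta m^{r-1}$, which is false for small $\eta$.
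\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that for some $r$ and $I$ there is a sequence of counterexamples $H$ with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. By symmetry we may assume $\alpha\le\beta$. Put $\rho=1-\beta$ and $b=\rho n$. Then
$$\alpha n>b-1\qquad\text{and}\qquad\rho\le\tfrac12+o(1).$$

We regard $H$ also as a bipartite graph between $X$ and $Y$, with neighborhoods $\Gamma(x)$ and $\Gamma(y)$. The uniform probability measure on $X$, $Y$ or $X\times Y$ is denoted by $\mu$. The non-neighbors of each $y\in Y$ have measure at most $\rho$, and hence so do the non-edges of $H$. The \emph{density at a vertex} $v$ of a set of legal $r$-tuples is the number of its members containing $v$, divided by $n^{r-1}$. The tuples meeting $q$ given vertices other than $v$ have density at most $q/n$ at $v$. All greedy choices below rest on this remark.

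\medskip\noindent\emph{Step 1: the case $b\le n^{1/4}$.}
Let $U$ be the set of vertices at which $E(H)$ has density at most $n^{-1/2}$. These lie in sides indexed by $I$. Put $\ell=\max_i|U\cap V_i|$. Counting non-edges gives $\ell(1-n^{-1/2})\le b$, so $\ell<b+1<\alpha n+2$. We claim that some matching of size $\ell$ covers $U$.

If $\ell<\alpha n+1$, cover $U$ by $\ell$ disjoint members of $X$ and apply Theorem~\ref{rainbow} to their neighborhoods. So assume $\ell\ge\alpha n+1>b$. The non-edges meeting $\ell+1$ vertices of $U$ would have measure at least
$$\frac{(\ell+1)(1-n^{-1/2})}n-\frac{(\ell+1)^2}{n^2}>\frac\ell n>\rho.$$
Hence $U$ consists of $\ell$ vertices in a single side $V_i$. For each $u\in U$ choose $|I|$ matchings of size $\ell-1$ covering $U-u$, no two of which share a vertex in a side indexed by $I\sm\{i\}$. This can be done by first choosing their members of $X$ and then applying Theorem~\ref{rainbow}, since $\ell-2<\alpha n$. Altogether these matchings have $O(\sqrt n)$ edges, so some $y\in Y$ avoids them all. As $\ell/n>\rho$, this $y$ has a neighbor $x$ containing some $u\in U$. The other $|I|-1$ vertices of $x$ miss one of the matchings chosen for $u$. Adding $x\cup y$ to that matching proves the claim.

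There are $O(n^{1/4})$ vertices at which the non-edges have density more than $\eta/2$. Extend the matching greedily to cover them, using that $E(H)$ has density more than $n^{-1/2}$ at each vertex outside $U$. By Lemma~\ref{dense} the remaining vertices have a perfect matching, a contradiction.

\medskip
From now on $b>n^{1/4}$. Put $\xi=n^{-1/100}$, and note that $\alpha\ge(1-\xi)\rho$. Let $M\subseteq X$ and $N\subseteq Y$ be independent uniformly random sets of $n$ disjoint tuples. Given polynomially many functions $\varphi$ from $X$ or $Y$ to $[0,1]$, call $(M,N)$ \emph{typical} for them if the sum of each $\varphi$ over $M$ or $N$ is within $\xi(n\E\varphi+b)$ of $n\E\varphi$. Sets are identified with their indicator functions. By Lemma~\ref{conc}, the probability that $(M,N)$ is not typical tends to zero faster than any power of $n$. For $U\subseteq X$ and $W\subseteq Y$, let $e(U,W)$ and $\bar e(U,W)$ be the measures of the sets of edges and of non-edges in $U\times W$.

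\medskip\noindent\emph{Step 2: two almost complete blocks.}
Take $(M,N)$ typical for all the sets $\Gamma(x)\cup\Gamma(x')$, $X\sm\Gamma(y)$ and
$$C(x,y)=\{x'\in X\sm\Gamma(y):\ \mu(\Gamma(x')\sm\Gamma(x))>6\xi\rho\}.$$
There is no perfect matching between $M$ and $N$. By Hall's theorem there are $M_0\subseteq M$ and $N_0\subseteq N$ with $|M_0|+|N_0|=n+1$ and no edge between them. Pick $x_0\in M_0$ and $y_0\in N_0$. For every $x\in M_0$,
\begin{equation}\label{chain}
|N\cap(\Gamma(x)\cup\Gamma(x_0))|<|M_0|\le|M\sm\Gamma(y_0)|\le(1+2\xi)b.
\end{equation}
Therefore $\mu(\Gamma(x)\cup\Gamma(x_0))\le(1+5\xi)\rho$. Since $\mu(\Gamma(x_0))\ge(1-\xi)\rho$, the set $C(x_0,y_0)$ is disjoint from $M_0$, and all terms of \eqref{chain} are $(1+o(1))b$. It follows that $|M\cap C(x_0,y_0)|=o(b)$, so $\mu(C(x_0,y_0))=o(\rho)$. Thus the sets
$$X'=X\sm\big(\Gamma(y_0)\cup C(x_0,y_0)\big)\qquad\text{and}\qquad Y'=\Gamma(x_0)$$
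have measure $(1+o(1))\rho$, and $e(X',Y\sm Y')=o(\rho^2)$. The degree conditions for the members of $X'$ and of $Y\sm Y'$ now give
$$\bar e(X',Y')=o(\rho^2)\qquad\text{and}\qquad\bar e(X\sm X',Y\sm Y')=o(\rho).$$

Define
$$S=\{x:\mu(\Gamma(x)\sm Y')\le\rho/10\},\qquad T=\{y:\mu(\Gamma(y)\cap X')\le\rho/10\},$$
and write $\bar S=X\sm S$ and $\bar T=Y\sm T$. We have $X'\subseteq S$. For each $x\in S\sm X'$ the non-neighbors in $Y\sm Y'$ have measure at least $\frac13$, so $\mu(S\sm X')=o(\rho)$. In the same way the bound on $\bar e(X',Y')$ gives $\mu(T\cap Y')=o(\rho)$, and the bound on $e(X',Y\sm Y')$ gives $\mu(\bar T\sm Y')=o(\rho)$. Call $(S,\bar T)$ and $(\bar S,T)$ the two \emph{blocks}. We obtain:
\begin{itemize}
\item[(a)] $S$ and $\bar T$ have measure $(1+o(1))\rho$;
\item[(b)] $\bar e(S,\bar T)=o(\rho^2)$, $\bar e(\bar S,T)=o(\rho)$ and $e(S,T)=o(\rho^2)$;
\item[(c)] inside each block, every neighborhood has measure at least $\rho/20$;
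\item[(d)] between $S$ and $T$, every neighborhood has measure at most $\rho/5$.
\end{itemize}

\noindent\emph{Step 3: balancing the blocks.}
From now on typicality refers to the following sets and functions, for all $U\in\{S,\bar S\}$ and $W\in\{T,\bar T\}$: the sets $U$, $W$, $W\cap\Gamma(x)$, $W\sm\Gamma(x)$ and $U\cap\Gamma(y)$, and the two functions that vanish outside $U$ and map $x\in U$ to the proportion of its neighbors, or non-neighbors, in $W$. Summing first over $N$ and then over $M$, we see that for a typical pair the number of edges between $M\cap U$ and $N\cap W$ is
\begin{equation}\label{count}
(1+o(1))n^2e(U,W)+o\big(bn(\mu(U)+\mu(W))\big).
\end{equation}
The same holds for non-edges, with $\bar e$ in place of $e$.

Put $z=|M\cap S|-|N\cap\bar T|$. Let $\nu$ be the size of a largest matching between $M\cap S$ and $N\cap T$, and $\bar\nu$ that between $M\cap\bar S$ and $N\cap\bar T$. We claim that if $(M,N)$ is typical, or differs from a typical pair in $o(b)$ tuples, then
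\begin{equation}\label{gap}
z=o(b),\qquad\text{and}\qquad z>\nu\ \text{ or }\ z<-\bar\nu.
\end{equation}
The first part follows from (a). If the second fails, we can remove a matching of size $|z|$ so that what remains of $M$ and $N$ is balanced in each block. Consider one block, with $m$ remaining tuples on each side. By (c) its minimum degree is at least $b/30$. If it has no perfect matching, then by Hall's theorem it contains two sets of total size $m+1$ with no edge between them. Both have size at least $b/30$, so there are at least $bm/60$ non-edges. But by (b) and \eqref{count} there are only $o(bm)$. So both blocks have perfect matchings, and hence so does $H$. This proves \eqref{gap}.

Next we find a typical pair with $z\le\nu$. Averaging the degrees over $S$ and over $T$ gives
$$\alpha+\beta\le\mu(\bar T)+\frac{e(S,T)}{\mu(S)}+\mu(\bar S)+\frac{e(S,T)}{\mu(T)}\le1-\frac{\E z}n+\frac{3e(S,T)}\rho.$$
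Let $g$ be the number of edges between $M\cap S$ and $N\cap T$, so that $\E g=n^2e(S,T)$. Since $\alpha$ and $\beta$ are multiples of $n^{-r}$,
$$\E(z-3g/b)\le n(1-\alpha-\beta)\le1-n^{1-r}.$$
Always $|z-3g/b|\le4n^2$, so the pairs that are not typical contribute $o(n^{1-r})$ to this expectation. Hence some typical pair has $z<1+3g/b$. By (d), its $g$ edges form a graph of maximum degree at most $b/3$. K\"onig's theorem gives $\nu\ge3g/b$, so $z\le\nu$.

For this pair, \eqref{gap} yields $\bar\nu=o(b)$. So there are $o(bn)$ edges between $M\cap\bar S$ and $N\cap\bar T$, and \eqref{count} gives $e(\bar S,\bar T)=o(\rho)$. Averaging the degrees over $\bar T$, we get $1-\rho=\beta\le\mu(S)+o(1)=\rho+o(1)$. We conclude that $\rho$, $\alpha$ and $\beta$ tend to $\frac12$, and that $E(H)$ differs from $(S\times\bar T)\cup(\bar S\times T)$ by a set of measure $o(1)$.

\medskip\noindent\emph{Step 4: the blocks come from parity.}
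Let $\chi$ be the indicator function of $S$. For $i\in I$ and $x,x'\in X$, let $\Delta_i(x,x')$ be the change in $\chi(x)+\chi(x')$ when $x$ and $x'$ exchange their vertices in $V_i$. We claim that for independent uniform $x,x'$ it is odd with probability $o(1)$.

The exchange is an involution reversing the sign of $\Delta_i$. So if the claim fails, we may assume that each of the values $1$ and $-1$ has probability at least $c$, for a constant $c>0$. List the members of $M$ in random order and group them into consecutive pairs. Any four terms of the list are within total variation distance $O(1/n)$ of being independent and uniform. By Chebyshev's inequality, with probability $1-o(1)$ at least $cn/3$ pairs have $\Delta_i=1$ and at least $cn/3$ have $\Delta_i=-1$. Starting from a typical $(M,N)$ with this property, we reach $z=0$ by $o(n)$ exchanges. This contradicts \eqref{gap} and proves the claim.

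We now use an argument familiar from direct sum testing, cf.\ \cite{DG}. Let $x,x',w\in X$ be independent and uniform, and let $w[v]$ denote $w$ with the vertex $v$ substituted in its side. Turn $x'$ into $x$ one coordinate at a time. Just before coordinate $i$ is changed, the current tuple and $w[x_i]$ are independent and uniform. Applying the claim to each such pair and adding up, we get, with probability $1-o(1)$,
$$\chi(x)\equiv\chi(x')+\sum_{i\in I}\big(\chi(w[x_i])+\chi(w[x'_i])\big)\pmod2.$$
Fix $x'$ and $w$ so that this holds for almost all $x$. Then $\chi$ agrees modulo $2$, outside a set of measure $o(1)$, with a sum of functions of single coordinates. The same argument applies to $\bar T$. So there is a set $A\subseteq V$ such that, up to sets of measure $o(1)$, $S$ and $\bar T$ consist of the tuples having an odd number of vertices in $A$. Hence $E(H)\triangle E(H_A)$ has measure $o(1)$. Call a tuple \emph{even} or \emph{odd} according to its number of vertices in $A$.

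We may assume that $|A\cap V_i|/n$ tends to a limit $a_i$ for each $i$. As $\mu(S)$ and $\mu(\bar T)$ tend to $\frac12$, we have $\prod_{i\in I}(1-2a_i)=\prod_{i\notin I}(1-2a_i)=0$. Renumber the sides so that $1\in I$, $r\notin I$ and $a_1=a_r=\frac12$. The other sides are the \emph{middle} sides. Complementing $A$ within $V_1$ and one further side does not change $H_A$, so we may assume that all $a_i<1$.

We next adjust $A$ in the usual way, cf.\ \cite{LWY}. There is a set $B$ of $o(n)$ vertices such that $E(H)\triangle E(H_A)$ has density $o(1)$, uniformly, at the vertices outside $B$. Move into or out of $A$, simultaneously, all vertices at which most edges are odd. They lie in $B$, so $B$ keeps its property. Since $E(H)$ has density at least $\frac12-o(1)$ at every vertex, the even edges now have density at least $\frac15$ at every vertex. Finally, add to $B$ all sets $A\cap V_i$ with $a_i=0$.

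A \emph{box} is a family of sets $W_i\subseteq V_i\sm B$, $i\in[r]$, of a common size $\Omega(n)$, such that all tuples in $W_1\times\cdots\times W_r$ are even. By Lemma~\ref{dense}, $H$ has a perfect matching on every box. Call a matching \emph{small} if it has $o(n)$ edges.

\medskip\noindent\emph{Step 5: the case that $a_i>0$ for some middle side.}
Suppose that $|A|$ is odd and all edges are even. Then $H$ is contained in Example~\ref{parity}. Moreover $Y$ has members of both parities, and these have disjoint neighborhoods, so $\alpha\le\beta\le\frac12$. Thus $H$ is not a counterexample.

So there is a matching of at most one edge that leaves an even number of vertices of $A$ uncovered. Extend it greedily by even edges to a small matching covering $B$, and let $V'_i$ be the uncovered part of $V_i$. The \emph{pattern} of a tuple is the set of sides in which it meets $A$. Each of the sets $V'_i\cap A$ and $V'_i\sm A$ is empty or has size $\Omega(n)$. By Lemma~\ref{conc}, $V'_2\times\cdots\times V'_{r-1}$ has a perfect matching $L$ in which every possible pattern occurs $\Omega(n)$ times. Patterns of both parities are possible.

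Let $j$ be the number of odd members of $L$, and put $\delta=|A\cap V'_1|-|A\cap V'_r|$. Then $\delta=o(n)$ and $\delta\equiv j\pmod2$. We extend the members of $L$ to disjoint even $r$-tuples as follows. Of the odd members, $\frac{j+\delta}2$ receive a vertex of $A$ in $V'_1$ only, and the others in $V'_r$ only. Of the even members, $|A\cap V'_1|-\frac{j+\delta}2$ receive a vertex of $A$ in both these sides, and the others in neither. Up to $o(n)$, this halves the odd members and halves the even members, so we can arrange that it also halves each pattern up to $o(n)$. Grouping the resulting $r$-tuples by their patterns partitions the uncovered vertices into boxes. Hence $H$ has a perfect matching, a contradiction.

\medskip\noindent\emph{Step 6: the case that $a_i=0$ for all middle sides.}
Put $P=A\cap V_1$, $Q=A\cap V_r$ and $\delta=|P|-|Q|=o(n)$. Complementing $A$ within $V_1$ and $V_r$ if necessary, we may assume $\delta\ge0$. The \emph{level} of an $r$-tuple $f$ is $|f\cap P|-|f\cap Q|$. Put $\theta=\frac1{12r}$, and let $\Lambda(v)$ be the set of those $\lambda\in\{-1,0,1\}$ for which the edges of level $\lambda$ have density at least $\theta$ at $v$. Given a small matching and $o(n)$ uncovered vertices $v$, we can greedily extend the matching so that each $v$ lies in its own new edge, of any prescribed level in $\Lambda(v)$.

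We have $\Lambda(v)=\{0\}$ for $v\notin B$, and $0\in\Lambda(v)$ for $v\in V_1\cup V_r$. So the set $D=\{v:0\notin\Lambda(v)\}$ lies in $B$ and in the middle sides. At a vertex $v\in D$ the tuples of each of the levels $1$ and $-1$ have density $\frac14+o(1)$, while $E(H)$ has density at least $\frac12-o(1)$. Hence $\Lambda(v)=\{-1,1\}$ for $v\in D$. We claim that
\begin{equation}\label{star}
\text{no small matching covering $D$ has levels adding up to $\delta$.}
\end{equation}
Indeed, such a matching could be extended by edges of level $0$ to a small matching covering $B$. Equally many vertices of $P$ and of $Q$ would remain, so the uncovered vertices could be split into two boxes.

Let $R=\{v:1\in\Lambda(v)\}$, so that $D\subseteq R\subseteq B$, and let $F$ be the set of edges of level $1$ avoiding $R$. As $F$ has density less than $\theta$ at every vertex, a maximal matching in $F$ has at least $n\mu(F)/(r\theta)=12n\mu(F)$ edges. Let $X_1$ consist of the members of $X$ that meet $P$ and miss $R$, and $Y_1$ of the members of $Y$ that miss both $Q$ and $R$. Both sets have measure $\frac12+o(1)$. An edge containing a member of $X_1$ meets $Q$, meets $R$ or lies in $F$. An edge containing a member of $Y_1$ misses $P$, meets $R$ or lies in $F$. Averaging the degrees over $X_1$ and $Y_1$, and noting that each vertex of $R$ affects only one of the two averages, we get
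$$1-\frac1n<\alpha+\beta\le\frac{|Q|}n+1-\frac{|P|}n+\frac{|R|}n+6\mu(F).$$
Thus $\delta-|R|<1+6n\mu(F)$. If $\delta\ge|R|$, we can therefore take $\delta-|R|$ disjoint edges of $F$ and then cover each vertex of $R$ by an edge of level $1$, contrary to \eqref{star}. So $\delta<|R|$.

Put $j=|D|$. If $R\ne D$, then by prescribing levels $\pm1$ on $D$ and levels $0$ or $1$ on $R\sm D$ we can obtain every sum from $-j$ to $|R|$, again contrary to \eqref{star}. So $R=D$ and $0\le\delta<j$. By \eqref{star} once more, $j-\delta$ is odd. Hence the set $A'=P\cup Q\cup D$ has odd size. For the rest of the proof, parity refers to $A'$.

Consider an odd edge, of level $\lambda$ and with $m$ vertices in $D$. Then $\delta-\lambda\equiv j-m\pmod2$. The other $j-m$ vertices of $D$ can be covered with arbitrary levels $\pm1$, so \eqref{star} forces
\begin{equation}\label{odd}
|\delta-\lambda|\ge j-m+2.
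\end{equation}
As $|\delta-\lambda|\le j$, every odd edge meets $D$. In particular $F=\emptyset$.

This allows a better estimate of the degrees. Let $x\in X_1$ and $y\in\Gamma(x)$. If $y$ misses $D$, then it meets $Q$. If $y$ meets $D$, then it misses $Q$ or the edge $x\cup y$ has level $0$. The edges of level $0$ meeting $D$ have measure at most $\theta j/n$. Writing $\tau\le j/n$ for the measure of the members of $Y$ that meet $D$, we obtain
$$\alpha\le(1-\tau)\frac{|Q|}n+\tau\Big(1-\frac{|Q|}n\Big)+\frac{\theta j}{n\mu(X_1)}\le\frac{|Q|}n+\frac{3\theta j}n,$$
since $|Q|/n\to\frac12$. In the same way $\beta\le1-|P|/n+3\theta j/n$. Adding the two bounds gives $\delta<1+\frac j{2r}$.

If there is an odd edge, then \eqref{odd} and $m\le r-2$ give $j\le\delta+r-3$. Hence $j<2r$, and so $\delta\le1$. Now \eqref{odd} implies that $\delta=1$, and that every odd edge has $\lambda=-1$ and $m=j$. Thus $D$ is a legal set of positive even size, and $H$ is contained in Example~\ref{mixed}. If there is no odd edge, then $H$ is contained in Example~\ref{parity}.

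It remains to show that $\beta\le\frac12$. In both cases, a member of $Y$ missing $Q$ lies in even edges only. If $D$ meets a side not indexed by $I$, then there are such members of both parities, and so $\beta\le\frac12$. Otherwise all neighbors of a member of $X_1$ meet $Q$. Then $\alpha\le|Q|/n$, and since $\beta>1-\frac1n-\alpha$ we get $\beta>1-\frac{|Q|+1}n$. If there is no odd edge, then $\beta\le\frac12$ as in Step 5. If there is one, then $\delta=1$, so $\beta>1-|P|/n$. A member of $Y$ missing $Q$ has only even neighbors, and therefore
$$\beta\le(1-\tau')\Big(1-\frac{|P|}n\Big)+\tau'\frac{|P|}n=(1-2\tau')\Big(1-\frac{|P|}n\Big)+2\tau'\cdot\frac12,$$
where $\tau'=o(1)$ is the measure of the members of $X$ with an odd number of vertices in $D$. So $\beta\le\max(1-|P|/n,\frac12)$, which leaves only $\beta\le\frac12$. Thus $H$ is not a counterexample, and the proof is complete.
\end{proof}

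\section{Open problems}\label{problems}

Our proof of Theorem~\ref{main} needs $n$ to be large in terms of $r$. We expect that Corollary~\ref{cor} does not.

\begin{conjecture}
For all $n$ and $r$, an $n$-balanced $r$-partite $r$-graph with $\alpha+\beta>1-\frac1n$ and $\max(\alpha,\beta)>\frac12$ has a perfect matching.
\end{conjecture}

This would settle the remaining cases of \cite[Conjecture 1]{AGS}. Theorem~\ref{rainbow} confirms it when $I=\{1\}$, $\beta=1-\frac kn$, and $n-k$ vertices of $V_1$ lie in no non-edge.

The stronger conjecture in \cite{AGS} asks for a perfect matching assuming only that
\begin{equation}\label{ore}
\frac{d(x)}{|Y|}+\frac{d(y)}{|X|}>1\qquad\text{for every non-edge }(x,y)\in X\times Y.
\end{equation}
It is proved there that \eqref{ore} yields a perfect fractional matching. It need not yield a perfect matching, even for large $n$.

\begin{theorem}\label{counter}
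For every $r\ge4$ and infinitely many $n$ there is an $n$-balanced $r$-partite $r$-graph that satisfies \eqref{ore} with $I=\{1\}$ and has no perfect matching.
\end{theorem}

\begin{proof}
For a positive integer $h$ put $k=5h$ and $n=150h^2-3h$. Then
\begin{equation}\label{window}
3k^3<n(6k^2-n)<4k^3.
\end{equation}
(The smaller pair $k=3$, $n=52$ also works.) Give weight $-1$ to $3k-1$ vertices of $V_1$, weight $1$ to $k$ vertices in each of $V_2,V_3,V_4$, and weight $0$ to all other vertices. Let the edges be the legal $r$-tuples of weight $0$, $2$ or $3$. The total weight of $V$ is $1$, so there is no perfect matching.

Put $s=(3k-1)/n$. The proportions of the members of $Y$ that have weight $1$ and weight $3$ are $q_1=3k(n-k)^2/n^3$ and $q_3=k^3/n^3$. Since $n^3(s-q_1)=n(6k^2-n)-3k^3$, the inequalities \eqref{window} say that $q_1<s<q_1+q_3$.

Let $(x,y)$ be a non-edge. If $x$ has weight $-1$, then $y$ has weight $0$ or $2$, and the left side of \eqref{ore} is $(q_1+q_3)+(1-s)>1$. If $x$ has weight $0$, then $y$ has weight $1$, and the left side is $(1-q_1)+s>1$.
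\end{proof}

In these examples the left side of \eqref{ore} exceeds $1$ by an amount of order $n^{-3/2}$.

\begin{problem}
Does \eqref{ore} force a perfect matching when $r=3$? Does it do so for every $r$ if its right side is replaced by $1+Cn^{-3/2}$, with $C=C(r)$?
\end{problem}

\end{document}
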